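\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\mfa}{\mathfrak A}
\newcommand{\mco}{\mathcal O}
\newcommand{\hil}{\mathcal H}
\newcommand{\Dom}{\mathcal D}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\xb}{\boldsymbol x}
\newcommand{\Pb}{\boldsymbol P}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Existence of massless particles in gapless\\ two-dimensional quantum field theory}
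\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a two-dimensional relativistic quantum field theory with a stress-energy tensor has either a mass gap or massless particles. The stress-energy tensor is required to satisfy polynomial energy bounds, but no conformal symmetry, phase space condition or scaling limit is assumed. The particles moving in each direction carry a representation of the Virasoro algebra. The theory is gapped if and only if both infrared central charges vanish, and otherwise at least one of them is not smaller than $1/2$. These results follow from a criterion which holds in any spacetime dimension: If the vacuum fluctuations of the energy-momentum density are sufficiently small at a single length scale, then the Hamiltonian has a spectral gap.
\end{abstract}

\section{Introduction}

The question of when a quantum field theory describes particles goes back to Haag and Swieca \cite{HS65}. Locality and positivity of energy are not sufficient, as generalized free fields show. The question is most difficult in the absence of a mass gap. The theory of particle weights \cite{BPS91} provides a concept of a particle which is suited to this situation, but it does not guarantee that any particles are present. Buchholz pointed to the stress-energy tensor as a relevant further ingredient \cite{Bu94}, and Dybalski showed that it yields non-zero asymptotic functionals, if one also imposes a regularity condition on the spectrum of the translation automorphisms \cite{Dy10}. The best known general source of particles of sharp mass zero is Goldstone's theorem. It requires a spontaneously broken symmetry and it does not operate in two dimensions \cite{Co73}.

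In two-dimensional spacetime the massless particles are the `waves' of Buchholz \cite{Bu75}, i.e.\ the vectors of the subspaces $\hil_\pm=\ker(H\mp\Pb)$, where $H$ and $\Pb$ are the energy and momentum operators. Much is known about theories which contain waves. They have a scattering theory \cite{Bu75}, and, under assumptions on the modular structure, their asymptotic fields form M\"obius covariant nets \cite{Ta12}. Dybalski and Tanimoto \cite{DT12}, whose work is our point of departure, computed their asymptotic functionals and determined the particle and infraparticle content of chiral conformal field theories. (See also \cite{DT13}.) In these investigations the presence of massless excitations is either a hypothesis or a consequence of the conformal structure of the model.

Physicists expect far more, namely that \emph{any} gapless two-dimensional theory looks at large distances like a non-trivial conformal field theory. (See e.g.\ Section~4.1 of \cite{CC24}.) Accordingly, the vanishing of the infrared central charge of Zamolodchikov \cite{Za86,CFL91} serves as a test for the mass gap, for instance in two-dimensional gauge theories \cite{DGY23}. It is immediate that this central charge vanishes in a gapped theory. To our knowledge, the converse has not been proved in a general setting. There are two difficulties. The central charge measures only the spectral weight at mass exactly zero, so its vanishing seems compatible with a continuous mass spectrum reaching down to zero. Moreover, it is computed from the two-point function of a single field, which need not see all the light states. In the present paper we prove the converse, and with it the existence of massless particles.

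We work with a Poincar\'e covariant local net on $\RR^2$ in a vacuum representation. We assume that it has a stress-energy tensor $T_{\mu\nu}$, that is, a conserved local field which satisfies polynomial energy bounds and generates the translations locally. Our main results, Theorems~\ref{dichotomy} and~\ref{virasoro}, give the equivalences
\begin{equation}
\text{$H$ has a spectral gap}\quad\Longleftrightarrow\quad \hil_+=\hil_-=\CC\Om\quad\Longleftrightarrow\quad c_+=c_-=0. \label{equivalences}
\end{equation}
Here $\Om$ is the vacuum vector and $c_\pm$ are the infrared central charges. We show that $c_\pm$ are the central charges of Virasoro algebras acting on $\hil_\pm$, so they cannot lie strictly between $0$ and $1/2$. This leads to a sharp test: A theory is gapped as soon as its stress-energy tensor fluctuates less than that of the critical Ising model, for one test function per chirality (Corollary~\ref{threshold}). Together with \cite{DT12}, our results also show that every gapless theory in this class has a non-trivial particle content in the sense of particle weights.

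The main step is Theorem~\ref{criterion}, which holds in any spacetime dimension $d\geq 2$. We smear the energy-momentum density over a region of size $\rho$ and denote by $\sigma(\rho)$ its vacuum fluctuation, normalized so that it would not depend on $\rho$ in a scale invariant theory. There is a threshold $\eps_0>0$, determined by the constants in the energy bounds at scale $\rho$, such that
\begin{equation}
\sigma(\rho)\leq\eps_0\quad\Longrightarrow\quad \operatorname{Sp}H\subset\{0\}\cup[\rho^{-1},\infty). \label{criterion-intro}
\end{equation}
This is a relativistic counterpart of the finite-size criteria known for ferromagnets \cite{Si80} and for frustration-free spin systems \cite{Kn88}. In two dimensions Lorentz boosts make the energy bounds uniform in $\rho\geq1$, and the absence of waves forces $\sigma(\rho)\to0$.

The closest earlier result is contained in a recent preprint of Xu on four-dimensional super Yang--Mills theory (Section~7 of \cite{Xu26}). There a gap is derived from the fact that a derivative $D$ of the stress-energy tensor is smaller than its canonical size \emph{in operator norm on the whole subspace of low energy}. Since $D$ generates its own translations, it is bounded by its own square, and the estimate can be iterated with summable losses of energy. This quadratic mechanism is also at the basis of our proof. In \cite{Xu26} the operator norm bound is supplied by supersymmetric operator identities. We have to start instead from the smallness of the single vector $D\Om$, which a priori does not prevent $D$ from being large on other states of low energy.

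We bridge this difference as follows. We construct a local operator $0\leq G\leq 1$ which has a large vacuum expectation value and for which the product $DG$ is small on all states of low energy. Since $D$ generates translations, $G$ is then almost translation invariant. It can therefore be averaged over a long spacelike segment at little cost, and the average almost commutes with $D$ by locality. A suitable function $G'$ of the average suppresses both factors in the quadratic identity for $D$ at once, so $DG'$ is much smaller than $DG$. Upon iteration these operators tend weakly, along a subnet, to a non-zero multiple of the identity. Thus $D$ itself vanishes at low energy.

The paper is organized as follows. Section~\ref{gap-section} treats theories in any dimension. We introduce the framework in Subsection~\ref{prelim-one}, state the criterion in Subsection~\ref{criterion-sub} and prove it in Subsections~\ref{generators-sub} and~\ref{cutoff-sub}, except for the main technical step, which is the subject of Appendix~\ref{App-A}. Section~\ref{two-section} concerns two-dimensional theories. After the preliminary Subsection~\ref{prelim-two} we establish the existence of waves in Subsection~\ref{waves-sub} and their conformal symmetry in Subsection~\ref{virasoro-sub}. An auxiliary lemma is proved in Appendix~\ref{App-B}. Section~\ref{conclusions} discusses what remains open.

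\section{The stress-energy tensor and the mass gap}\label{gap-section}

\subsection{Preliminaries}\label{prelim-one}

In this section $d\geq2$ is arbitrary and Lorentz symmetry is not used. For $x=(x^0,\xb)\in\RR^d$ we set $|x|=|x^0|+|\xb|$. We write $\mco_r=\{\,x\,|\,|x|<r\,\}$ for the double cones and $e_\mu$ for the standard basis vectors.

\begin{definition}\label{net}
A local net in a vacuum representation is a triple $(\mfa,U,\Om)$. Here $\mco\to\mfa(\mco)$ assigns von Neumann algebras on a Hilbert space $\hil$ to open, bounded regions of $\RR^d$, $U$ is a strongly continuous unitary representation of $\RR^d$ on $\hil$, $\Om$ is a unit vector, and the following holds:
\begin{enumerate}
\item (isotony) $\mfa(\mco)\subset\mfa(\widetilde\mco)$ for $\mco\subset\widetilde\mco$.
\item (locality) Algebras of spacelike separated regions commute.
\item (covariance) $U(x)\mfa(\mco)U(x)^*=\mfa(\mco+x)$.
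\item (positivity of energy) $U$ has its spectrum in the closed forward lightcone $V_+$.
\item (vacuum) The invariant vectors of $U$ are the multiples of $\Om$, and $\Om$ is cyclic for $\bigcup_\mco\mfa(\mco)$.
\end{enumerate}
\end{definition}
Such a net is irreducible, i.e.\ only multiples of the identity commute with all local operators (Theorem~4.6 of \cite{Ar}). We write $U(x)=e^{iK_\mu x^\mu}$, so that $H=K_0$ is the Hamiltonian, and we set $X(x)=U(x)XU(x)^*$ and $\omega(X)=(\Om|X\Om)$. The theory has a \emph{mass gap} if $\operatorname{Sp}H\subset\{0\}\cup[m,\infty)$ for some $m>0$. We denote by $P_E$ the spectral projection of $H$ for $[0,E]$ and put
\begin{equation}
\Dom=\bigcap_{j}D(H^j),\qquad \|X\|_E=\|P_EXP_E\|,\qquad |f|_n=\sum_{|\kappa|\leq n}\|\partial^\kappa f\|_{L^1}.
\end{equation}

\begin{definition}\label{tensor}
A stress-energy tensor of $(\mfa,U,\Om)$ is a family of linear maps $f\to T_{\mu\nu}(f)$ from $S(\RR^d)$ to operators which map $\Dom$ into $\Dom$ and are symmetric for real $f$, such that:
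\begin{enumerate}
\item (covariance) $U(x)T_{\mu\nu}(f)U(x)^*=T_{\mu\nu}(f(\,\cdot\,-x))$.
\item (energy bounds) There are $C$ and $n\in\mathbb N$ with $\|T_{\mu\nu}(f)(1+H)^{-n}\|\leq C|f|_n$ for all $f$.
\item (locality) If $\supp f\subset\mco$, then the closure of $T_{\mu\nu}(f)$ is affiliated with $\mfa(\mco)$.
\item (generation of translations) Let $a\in C_0^\infty(-s,s)$ have integral one and let $b\in C_0^\infty(\RR^{d-1})$ equal one for $|\xb|\leq r+s$. Then, as forms on $\Dom\times\Dom$,
\begin{equation}
[T_{0\mu}(a\otimes b),A]=[K_\mu,A],\qquad A\in\mfa(\mco_r). \label{generation}
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}\label{unbounded}
These assumptions are of the customary kind, cf.\ \cite{Ve00,Dy10}. Relation~(\ref{generation}), and the commutativity of $T_{\mu\nu}(f)$ with spacelike separated operators $A$, remain valid when $A$ is itself a smeared component of $T$. Indeed, such an $A$ is the strong limit on $\Dom$ of the bounded operators $\overline A\,1_{[0,j]}(|\overline A|)$, which belong to the corresponding local algebra.
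\end{remark}

\subsection{A criterion for the mass gap}\label{criterion-sub}

We fix once and for all a real function $\phi\in C_0^\infty(\mco_1)$ which is the product of a function of $x^0$ and a function of $\xb$, both of integral one. For $\rho>0$ we set $f_\rho(x)=f(x/\rho)$ and consider the derivative of the energy-momentum density at scale $\rho$,
\begin{equation}
D^\rho_\mu(f):=-T_{0\mu}\big((\partial_1f)_\rho\big).
\end{equation}
This is a dimensionless quantity. Its vacuum fluctuation and the constant in its energy bound are
\begin{equation}
\sigma(\rho):=\max_\mu\|D^\rho_\mu(\phi)\Om\|,\qquad
B(\rho):=\max_\mu\sup_{|f|_{n+1}\leq1}\|D^\rho_\mu(f)(1+\rho H)^{-n}\|,
\end{equation}
where $n$ is as in Definition~\ref{tensor}. Both numbers are finite.

\begin{theorem}\label{criterion}
For any $d\geq2$, $n\in\mathbb N$ and $B>0$ there is $\eps_0>0$ with the following property. Let $(\mfa,U,\Om)$ be a local net on $\RR^d$ in a vacuum representation, with a stress-energy tensor obeying energy bounds of order $n$. If $B(\rho)\leq B$ and $\sigma(\rho)\leq\eps_0$ for one $\rho>0$, then
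\begin{equation}
\operatorname{Sp}H\subset\{0\}\cup[\rho^{-1},\infty).
\end{equation}
\end{theorem}

\begin{corollary}\label{alternative}
Suppose that $\sup_{\rho\geq1}B(\rho)<\infty$. If the theory has a mass gap, then $\sigma(\rho)$ decays faster than any inverse power of $\rho$. If it has no mass gap, then $\inf_{\rho\geq1}\sigma(\rho)>0$.
\end{corollary}
\begin{proof}
The second statement follows from Theorem~\ref{criterion}. For the first, note that $D^\rho_\mu(\phi)\Om$ is orthogonal to $\Om$. If $m$ is the gap, then $(m\rho)^j\|D^\rho_\mu(\phi)\Om\|\leq\|D^\rho_\mu(\partial_0^j\phi)\Om\|$, and the right-hand side is bounded in $\rho\geq 1$.
\end{proof}
A constant $\sigma$ corresponds to the canonical decay $|x|^{-2d}$ of the two-point function. In this smeared sense, and under the stated bound, the stress-energy tensor of a gapless theory cannot decay faster than that of a conformal field theory.

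We now turn to the proof of Theorem~\ref{criterion}. The net $\mco\to\mfa(\rho\mco)$, with the translations $U(\rho x)$ and the fields $f\to T_{\mu\nu}(f_\rho)$, satisfies Definitions~\ref{net} and~\ref{tensor} again. So in the rest of this section, and in Appendix~\ref{App-A}, we assume that $\rho=1$ and $B(1)\leq B$. We abbreviate $D_\mu:=D^1_\mu(\phi)$. Since $D_\mu(x)$ is symmetric, $P_ED_\mu(x)$ extends to the bounded operator $(D_\mu(x)P_E)^*$. Thus $\|D_\mu(x)G\|_E$ is defined for any bounded $G$.

\subsection{Local generators of translations}\label{generators-sub}

We fix a non-negative $\alpha\in C_0^\infty(-1,1)$ of integral one, and a real $\beta\in C_0^\infty(\RR^{d-1})$ supported in $|\xb|<4$ with $\beta(\xb)=-x^1$ for $|\xb|\leq3$. Given a time scale $\tau\geq4$, we introduce the length scale $R:=\tau^{3/2}$, the function $q(x):=R\tau^{-1}\alpha(x^0/\tau)\beta(\xb/R)$, and the symmetric operators
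\begin{equation}
Q_\mu:=\int d^dx\,q(x)D_\mu(x),\qquad Y_\mu:=\int_0^{6R}ds\,D_\mu(se_1). \label{QY}
\end{equation}
We note that, with constants independent of $\tau$,
\begin{equation}
\|\partial_0^jq\|_{L^1}\leq C_jR^d\tau^{-j},\qquad j\geq0. \label{q-bound}
\end{equation}
The next lemma expresses the generators of translations linearly in $D$, and hence $D$ quadratically in itself. (Cf.\ \cite{Xu26}.)

\begin{lemma}\label{generators}
(a) $[Q_\mu,A]=[K_\mu,A]$ for $A\in\mfa(\mco_{2R})$, as forms on $\Dom\times\Dom$.\\
(b) $D_\mu=-i[Q_1,Y_\mu]$ on $\Dom$.
\end{lemma}
\begin{proof}
Let $t_\mu:=T_{0\mu}(\phi)$, so that $D_\mu(x)=\partial_1t_\mu(x)=i[K_1,t_\mu(x)]$. Integration by parts gives $Q_\mu=T_{0\mu}((-\partial_1q)*\phi)$. This test function has the form $a\otimes b$, where $a$ has integral one and support in $(-\tau-1,\tau+1)$, and $b=1$ for $|\xb|\leq3R-1$. As $R\geq\tau+2$, part~(a) follows from~(\ref{generation}).

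The same test function is supported in $\mco_{5R}$, which is spacelike to $\mco_1+6Re_1$. So Remark~\ref{unbounded} gives $D_\mu=i[Q_1,t_\mu-t_\mu(6Re_1)]$. Finally, $t_\mu(6Re_1)-t_\mu=Y_\mu$.
\end{proof}

\subsection{Cutoff operators}\label{cutoff-sub}

The following operators suppress those states of low energy on which $D_\mu$ is not small.

\begin{definition}\label{cutoff}
Let $\gamma:=6d+12$, $\tau\geq4$ and $R=\tau^{3/2}$. An operator $G\in\mfa(\mco_R)$ is called a $(\tau,E)$-cutoff, if $0\leq G\leq1$ and, for all $\mu$,
\begin{equation}
\|D_\mu(x)G\|_E\leq R^{-\gamma}\quad\text{for}\quad x\in\Sigma_\tau:=\{\,x\,|\,|x^0|\leq2\tau,\ |\xb|\leq4R\,\}. \label{cutoff-bound}
\end{equation}
\end{definition}
It is essential that the slab $\Sigma_\tau$ extends beyond the localization region of $G$. For the first cutoff we achieve this by an argument of Reeh--Schlieder type.

\begin{proposition}\label{start}
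For any $\tau\geq4$ there is $\eps>0$, depending only on $\tau,d,n,B$, such that $\sigma(1)\leq\eps$ implies the existence of a $(\tau,2)$-cutoff $G$ with $\omega(G)\geq3/4$.
\end{proposition}
\begin{proof}
Consider the functions $w_x(p):=e^{-ipx}/(1+p^0)$ in $C_0(V_+)$. Those with $x\in\mco_1$ span a dense subspace. Indeed, let $\nu$ be a finite complex measure on $V_+$ which annihilates them. Then $x\to\int w_x\,d\nu$ is the continuous boundary value of a function analytic in a tube and it vanishes on $\mco_1$. So it vanishes identically, and $\nu=0$.

Let $\delta>0$. The map $x\to w_x$ is norm continuous and $\Sigma_\tau$ is compact. Hence there are a finite set $\Xi\subset\mco_1$ and a number $C_\delta$, depending only on $\delta,\tau,d$, such that for any $x\in\Sigma_\tau$ one can find coefficients $c_y$ with
\begin{equation}
\Big\|w_x-\sum_{y\in\Xi}c_yw_y\Big\|_\infty\leq\delta,\qquad\sum_{y\in\Xi}|c_y|\leq C_\delta. \label{approximation}
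\end{equation}
Let $\Lambda$ be the positive self-adjoint operator of the closed, densely defined form
\[
\Psi\to\sum_\mu\sum_{y\in\Xi}\|\overline{D_\mu(y)}\Psi\|^2.
\]
This form is invariant under the unitaries of $\mfa(\mco_2)'$. So $G:=(1+\lambda^2\Lambda)^{-1}$ belongs to $\mfa(\mco_2)$ for any $\lambda>0$. It satisfies $0\leq G\leq1$ and
\begin{equation}
\|\overline{D_\mu(y)}G\|\leq\|\Lambda^{1/2}G\|\leq\lambda^{-1}\quad(y\in\Xi),\qquad 1-\omega(G)\leq\lambda^2d\,|\Xi|\,\sigma(1)^2.
\end{equation}
The energy bounds for $D^1_\mu(\phi)$ and $D^1_\mu(\partial_0\phi)$ give $\|(1+H)D_\mu P_2\|\leq C$, with $C$ depending only on $d,n,B$. By~(\ref{approximation}) and the functional calculus we obtain, for $x\in\Sigma_\tau$,
\begin{equation}
\|P_2D_\mu(x)G\|=\|P_2D_\mu U(-x)G\|\leq C\delta+\sum_{y\in\Xi}|c_y|\,\|P_2D_\mu U(-y)G\|\leq C\delta+C_\delta\lambda^{-1}.
\end{equation}
We choose first $\delta$ and then $\lambda$ so that the right-hand side is at most $R^{-\gamma}$. Then we choose $\eps$ with $\lambda^2d\,|\Xi|\,\eps^2\leq1/4$.
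\end{proof}

Our main technical result says that any cutoff can be improved. It is proved in Appendix~\ref{App-A}.

\begin{proposition}\label{step}
Let $J:=30(d+2)$. There is $\tau_0\geq4$, depending only on $d,n,B$, with the following property. Let $\tau\geq\tau_0$, $\eta:=\tau^{-1/4}$ and $1\leq E\leq2$, and let $G$ be a $(\tau,E)$-cutoff. Then there is a $(\tau^{3/2},E-4\eta)$-cutoff $G'$ such that
\begin{equation}
\omega(G')\geq\omega(G)-J\eta\qquad\text{and}\qquad\|[G',A]\|\leq\eta\|A\|\quad\text{for }A\in\mfa(\mco_R). \label{step-bounds}
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $\tau_{k+1}=\tau_k^{3/2}$, where $\tau_1\geq\tau_0$ is so large that $J\sum_k\tau_k^{-1/4}\leq1/4$. Let $\eps_0$ be the number which Proposition~\ref{start} provides for $\tau_1$. If $\sigma(1)\leq\eps_0$, then Propositions~\ref{start} and~\ref{step} give a sequence of $(\tau_k,E_k)$-cutoffs $G_k$ with $E_k\geq1$ and $\omega(G_k)\geq1/2$.

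Let $G_\infty$ be a weak limit point of this bounded sequence. By~(\ref{step-bounds}) it commutes with all local operators. By irreducibility, $G_\infty=w1$ with $w\geq1/2$. Since $P_1D_\mu$ is bounded and $\|D_\mu G_k\|_1\to0$, we conclude that
\begin{equation}
P_1D_\mu P_1=0.
\end{equation}
Hence $P_1Q_0P_1=0$ for every $\tau$. For $E<1$ this gives $\|Q_0P_E\|=\|(1-P_1)Q_0P_E\|$, which tends to zero as $\tau\to\infty$ by Lemma~\ref{transfer}~(a). For any local operator $A$ and large $\tau$, Lemma~\ref{generators}~(a) yields
\begin{equation}
\|P_EHA\Om\|\leq\|[Q_0,A]\|_E\leq2\|A\|\,\|Q_0P_E\|.
\end{equation}
Thus $P_EHA\Om=0$. As $\Om$ is cyclic, $HP_E=0$ for all $E<1$.
\end{proof}

\section{Particle aspects of two-dimensional theories}\label{two-section}

\subsection{Preliminaries}\label{prelim-two}

From now on $d=2$ and we add Lorentz symmetry to our assumptions.

\begin{definition}\label{relativistic}
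A relativistic theory with a stress-energy tensor is a local net $(\mfa,U,\Om)$ on $\RR^2$ in a vacuum representation, together with a stress-energy tensor $T$, such that:
\begin{enumerate}
\item $U$ extends to a strongly continuous unitary representation of the proper orthochronous Poincar\'e group, which fixes $\Om$ and acts covariantly on the net.
\item $T$ transforms as a tensor field, $T_{\mu\nu}=T_{\nu\mu}$ and $\partial^\mu T_{\mu\nu}=0$.
\end{enumerate}
\end{definition}
We do not assume that $T$ is traceless. We use the coordinates $u=x^0-x^1$ and $v=x^0+x^1$. The corresponding generators $K_u=\frac12(H+\Pb)$ and $K_v=\frac12(H-\Pb)$ are positive. The subspaces of waves are $\hil_+=\ker K_v$ and $\hil_-=\ker K_u$. We denote their projections by $P_\pm$ and set $\Dom_\pm=P_\pm\Dom\subset\Dom$. In these coordinates
\begin{gather}
T_{00}=T_{uu}+T_{vv}+2T_{uv},\qquad T_{01}=T_{vv}-T_{uu}, \label{components}\\
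\partial_vT_{uu}+\partial_uT_{uv}=0,\qquad\partial_uT_{vv}+\partial_vT_{uv}=0. \label{conservation}
\end{gather}
Let $W_\lambda$ implement the boost $(u,v)\to(\lambda u,v/\lambda)$. Then $W_\lambda K_uW_\lambda^*=\lambda K_u$, $W_\lambda K_vW_\lambda^*=\lambda^{-1}K_v$ and
\begin{equation}
W_\lambda T_{uu}(u,v)W_\lambda^*=\lambda^{2}T_{uu}(\lambda u,v/\lambda),\qquad
W_\lambda T_{vv}(u,v)W_\lambda^*=\lambda^{-2}T_{vv}(\lambda u,v/\lambda). \label{boost}
\end{equation}
In particular, $T_{uu}$ and $T_{vv}$ have vanishing vacuum expectation values.

For $f,h\in S(\RR)$ we write $T_{ab}(f,h)=\int du\,dv\,f(u)h(v)T_{ab}(u,v)$, $\hat h(p)=\int dv\,e^{ipv}h(v)$ and $h^{(\ell)}(v)=\ell^{-1}h(v/\ell)$. Choosing $k\in C_0^\infty(\RR)$ of integral one, we define
\begin{equation}
\Theta_+(f):=P_+T_{uu}(f,k)|_{\Dom_+},\qquad\Theta_-(f):=P_-T_{vv}(k,f)|_{\Dom_-}.
\end{equation}
These fields do not depend on $k$, because
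\begin{equation}
\lim_{\ell\to\infty}T_{uu}(f,h^{(\ell)})\Psi=\hat h(0)\,\Theta_+(f)\Psi,\qquad\Psi\in\Dom_+, \label{ergodic}
\end{equation}
and similarly for $\Theta_-$. To verify~(\ref{ergodic}), note that by the energy bounds one can replace $h^{(\ell)}$ with $h^{(\ell)}*k$, making an error $O(\ell^{-1})$. The resulting vector is $\hat h(\ell K_v)T_{uu}(f,k)\Psi$, and $\hat h(\ell K_v)$ tends strongly to $\hat h(0)P_+$.

\subsection{Existence of waves}\label{waves-sub}

In two dimensions the hypothesis of Corollary~\ref{alternative} is automatically satisfied.

\begin{lemma}\label{uniform}
In any relativistic theory with a stress-energy tensor:
\begin{enumerate}
\item[(a)] $\sup_{\rho\geq1}B(\rho)<\infty$.
\item[(b)] If $\hil_+=\hil_-=\CC\Om$, then $\lim_{\rho\to\infty}\sigma(\rho)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\partial_1=\partial_v-\partial_u$, relations~(\ref{conservation}) give $T_{uv}(\partial_1f)=T_{uu}(\partial_vf)-T_{vv}(\partial_uf)$. So, by~(\ref{components}), $D^\rho_\mu(f)$ is a linear combination, with fixed coefficients, of operators $T_{uu}(g_\rho)$ and $T_{vv}(g_\rho)$, where $g$ is a first derivative of $f$. By symmetry it suffices to consider $T_{uu}(g_\rho)$. Formula~(\ref{boost}) gives
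\begin{equation}
W_{1/\rho}T_{uu}(g_\rho)W_{1/\rho}^*=T_{uu}(g^{[\rho]}),\qquad g^{[\rho]}(u,v):=\rho^{-2}g(u,v/\rho^2).
\end{equation}
For $\rho\geq1$ we have $|g^{[\rho]}|_n\leq C|g|_n$ and $W_{1/\rho}(1+\rho H)W_{1/\rho}^*=1+K_u+\rho^2K_v\geq1+H$. As $K_u$ and $K_v$ commute, it follows that
\begin{equation}
\|T_{uu}(g_\rho)(1+\rho H)^{-n}\|\leq\|T_{uu}(g^{[\rho]})(1+H)^{-n}\|\leq C|g|_n. \label{uniform-bound}
\end{equation}
This proves (a).

As for (b), we have $\|T_{uu}(g_\rho)\Om\|=\|T_{uu}(g^{[\rho]})\Om\|$. If $g(u,v)=g_1(u)g_2(v)$, then by~(\ref{ergodic}) the last vector converges to a multiple of $\Theta_+(g_1)\Om$. This limit lies in $\hil_+$ and is orthogonal to $\Om$, so it is zero. The case of general $g$ follows by density from~(\ref{uniform-bound}).
\end{proof}

We can now prove our main result.

\begin{theorem}\label{dichotomy}
For any two-dimensional relativistic theory with a stress-energy tensor exactly one of the following statements holds:
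\begin{enumerate}
\item[(a)] The theory has a mass gap.
\item[(b)] The theory contains massless particles, i.e.\ $\hil_+\neq\CC\Om$ or $\hil_-\neq\CC\Om$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (b) fails, then (a) follows from Lemma~\ref{uniform} and Theorem~\ref{criterion}. If, say, $\hil_+\neq\CC\Om$, then the spectrum of $H|_{\hil_+}=K_u|_{\hil_+}$ contains a positive number. Due to the boosts this spectrum is invariant under dilations, so it equals $[0,\infty)$ and (a) fails.
\end{proof}

\begin{remark}
The stress-energy tensor cannot be omitted. The generalized free field with K\"all\'en--Lehmann measure $dm^2$ on $[0,1]$ has neither a gap nor waves.
\end{remark}

Let us relate this result to particle weights. We pass to the weakly dense subnet of operators on which translations act norm continuously. The asymptotic functionals of a vector $\Psi$ of bounded energy are the limit points, as $t\to\infty$, of time averages of $\int d\xb\,(\Psi|C(t,\xb)\Psi)$, where $C$ runs through the algebra of detectors \cite{BPS91,DT12}. The particle content is called non-trivial if one of them is different from zero. According to Theorem~2.11 of \cite{DT12}, for any scattering state of waves $\Psi$ of bounded energy the limit exists, and it vanishes only if $\Psi\in\CC\Om$. The vectors of $\hil_\pm$ are among these scattering states.

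\begin{corollary}\label{content}
Any gapless two-dimensional relativistic theory with a stress-energy tensor has a non-trivial particle content. If, in addition, the space reflection is a symmetry, then there are waves moving in both directions and the energy-momentum spectrum equals $V_+$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{dichotomy} and the result just quoted. The space reflection exchanges $\hil_+$ and $\hil_-$, so under the additional assumption both differ from $\CC\Om$. The wave operator of \cite{Bu75} is an isometry from $\hil_+\otimes\hil_-$ into $\hil$ which intertwines the translations, and the spectrum on $\hil_+\otimes\hil_-$ is $V_+$.
\end{proof}

\subsection{Conformal symmetry of waves}\label{virasoro-sub}

Next we show that the waves form chiral conformal field theories. We discuss $\hil_+$, the other case being symmetric. A local operator will be called \emph{regular}, if it leaves $\Dom$ invariant together with its adjoint. Smearing in time shows that $\Om$ is cyclic for the regular operators. The following lemma is proved in Appendix~\ref{App-B}.

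\begin{lemma}\label{ward}
Let $X$ be a regular local operator or a smeared component of $T$, localized in the double cone $\{\,u\in I,\ v\in I'\,\}$. Let $X_+:=P_+X|_{\Dom_+}$ and $f\in C_0^\infty(\RR)$. Then, on $\Dom_+$:
\begin{enumerate}
\item[(a)] $[\Theta_+(f),X_+]=0$, if $f=0$ in a neighbourhood of $\overline I$.
\item[(b)] $[\Theta_+(f),X_+]=[K_u,X_+]$, if $f=1$ in a neighbourhood of $\overline I$.
\end{enumerate}
\end{lemma}

We also need the theorems of L\"uscher and Mack \cite{Ma88,FST89} and of Friedan, Qiu and Shenker \cite{FQS86}. Let $\Theta$ be a hermitian Wightman field on the real line, with positive energy and a unique vacuum. Suppose that it is dilation covariant with scaling dimension two and that its integral generates its own translations. Then, on the domain generated by $\Theta$ from the vacuum,
\begin{gather}
i[\Theta(f),\Theta(g)]=\Theta(f'g-fg')-\frac{c}{24\pi}\int du\,f'''(u)g(u), \label{vir}\\
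\|\Theta(f)\Om\|^2=\frac{c}{48\pi^2}\int_0^\infty dp\,p^3|\hat f(p)|^2, \label{two-point}
\end{gather}
where the central charge satisfies
\begin{equation}
c\in\{0\}\cup\Big\{\,1-\frac{6}{m(m+1)}\ \Big|\ m=3,4,\dots\Big\}\cup[1,\infty). \label{FQS}
\end{equation}

\begin{theorem}\label{virasoro}
In any two-dimensional relativistic theory with a stress-energy tensor the fields $\Theta_\pm$ satisfy~(\ref{vir}) on all of $\Dom_\pm$, as well as~(\ref{two-point}), with central charges $c_\pm$ in the set~(\ref{FQS}). For each sign, $c_\pm=0$ if and only if $\hil_\pm=\CC\Om$. Hence the theory has a mass gap if and only if $c_+=c_-=0$, and otherwise $\max(c_+,c_-)\geq1/2$.
\end{theorem}
\begin{proof}
The field $\Theta_+$ is tempered and hermitian, and it leaves $\Dom_+$ invariant. It is covariant under $e^{iK_uu}$, whose only invariant vectors in $\hil_+$ are the multiples of $\Om$. By~(\ref{boost}) we have $W_\lambda\Theta_+(u)W_\lambda^*=\lambda^2\Theta_+(\lambda u)$, so the boosts act as dilations and the dimension is two. By Lemma~\ref{ward}, $\Theta_+$ is local and generates its own translations. Thus (\ref{vir})--(\ref{FQS}) hold on the domain generated from $\Om$.

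Let $Z$ be a polynomial in operators $\Theta_+(f)$ with compactly supported $f$, and suppose that $Z\Om=0$. We claim that $Z=0$ on $\Dom_+$. By Lemma~\ref{ward}~(a) there is $u_0$ such that $ZP_+A\Om=0$ for all regular $A$ localized in $\{u>u_0\}$. These vectors $P_+A\Om$ are total in $\hil_+$. Indeed, if $\Phi\in\hil_+$ is orthogonal to them, then for any regular $A$ the function $u\to(\Phi|e^{iK_uu}A\Om)$ vanishes for large $u$. It vanishes identically since $K_u\geq0$, and so $\Phi=0$. It follows that $Z^*$ vanishes on $\Dom_+$, which proves the claim.

The claim extends~(\ref{vir}) to $\Dom_+$, first for compactly supported test functions and then by continuity. If $c_+=0$, it gives $\Theta_+=0$ in view of~(\ref{two-point}). Then Lemma~\ref{ward}~(b) shows that $K_uP_+A\Om=0$ for all regular $A$, and therefore $\hil_+=\CC\Om$. If $c_+>0$, then $\Theta_+(f)\Om$ is a non-zero vector of $\hil_+$ orthogonal to $\Om$ for any real $f\neq0$. The last statement now follows from Theorem~\ref{dichotomy}.
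\end{proof}

By~(\ref{two-point}), $c_\pm$ are the weights of mass zero in the two-point functions of $T_{uu}$ and $T_{vv}$. They are thus the infrared central charges of \cite{Za86,CFL91}, and (\ref{equivalences}) is established. For real $f,h\in S(\RR)$ with $f\neq0$ and $\hat h(0)=1$ we introduce a smeared version of Zamolodchikov's function,
\begin{equation}
\mathcal C_+(f,h):=48\pi^2\,\|T_{uu}(f,h)\Om\|^2\Big(\int_0^\infty dp\,p^3|\hat f(p)|^2\Big)^{-1},
\end{equation}
and define $\mathcal C_-(f,h)$ in the same way from $T_{vv}(h,f)$.

\begin{corollary}\label{threshold}
A two-dimensional relativistic theory with a stress-energy tensor has a mass gap if and only if each of the functions $\mathcal C_+$, $\mathcal C_-$ takes a value smaller than $1/2$.
\end{corollary}
\begin{proof}
Since $P_+T_{uu}(f,h)\Om=\Theta_+(f)\Om$, we have $\mathcal C_+\geq c_+$. By~(\ref{ergodic}), $\mathcal C_+(f,h^{(\ell)})\to c_+$. So $c_+=\inf\mathcal C_+$, and likewise $c_-=\inf\mathcal C_-$. Now apply Theorem~\ref{virasoro}.
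\end{proof}
The constant is optimal: The chiral theory built from two Virasoro nets with $c=1/2$ is gapless and has $\mathcal C_\pm=1/2$ identically.

\section{Conclusions and outlook}\label{conclusions}

We have shown that in two dimensions a stress-energy tensor leaves only two possibilities at low energy. Either there is a mass gap, or there are particles of mass exactly zero, governed by a Virasoro algebra with $c\geq1/2$. Thus the scattering theory of \cite{Bu75} and the analysis of particle weights in \cite{DT12} have non-trivial content in every gapless theory of this kind. Our results are structural, and we have not verified Definition~\ref{relativistic} in interacting models of constructive field theory. The $\phi^4_2$ model at its critical point is a natural first case.

We have proved the existence of waves, but not their completeness. One would like to know whether, below some mass threshold, all the energy of a state is eventually carried away by waves and infraparticles. A simpler question is whether $c_+=0$ alone forces all states of small mass to lie in $\hil_-$. Our iteration does not decide this, because it needs the cutoffs to be almost invariant in both lightlike directions.

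In higher dimensions one does not expect a gapless theory to contain Wigner particles in general, and Corollary~\ref{alternative} takes the place of Theorem~\ref{dichotomy}. It reduces the existence of a mass gap to the decay of one vacuum two-point function, slightly faster than canonical. There the uniformity of the energy bounds in $\rho$ is an assumption, and it would be interesting to know whether it can be removed.

\appendix

\section{Proof of Proposition~\ref{step}}\label{App-A}

Throughout this appendix $R=\tau^{3/2}$, $\eta=\tau^{-1/4}$ and $\ad_H(X)=[H,X]$. The constants $C,C_j,\kappa$ may depend on $d,n,B$, and $C_j$ also on $j$. They do not depend on $\tau$, $E$, $G$, on spacetime points or on the theory. We write $O(\tau^{-\infty})$ for a quantity bounded by $C_j\tau^{-j}$ for every $j$.

We consider $\tau$-dependent operators which, together with their adjoints, leave $\Dom$ invariant. The symbol $X^\#$ stands for $X$ or $X^*$. We say that
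\begin{itemize}
\item $X$ is \emph{moderate}, if $\|X^\#P_2\|\leq C\tau^\kappa$;
\item $S$ is \emph{slow}, if $\|\ad_H^j(S^\#)P_2\|\leq C_j\tau^{\kappa-3j/4}$ for all $j\geq0$;
\item a bounded operator $F$ is \emph{smooth}, if $\|\ad_H^j(F)\|\leq C_j\tau^{\kappa-3j/4}$ for all $j\geq0$.
\end{itemize}
Smooth operators are slow and form a $*$-algebra. Slow operators are moderate. The identity $(1+H)^nF=\sum_i\binom ni\ad_H^i(F)(1+H)^{n-i}$ shows that a smooth $F$ satisfies, with the same $\kappa$,
\begin{equation}
\|(1+H)^n\ad_H^j(F)(1+H)^{-n}\|\leq C_j\tau^{\kappa-3j/4}. \label{weighted}
\end{equation}
Moreover, (\ref{QY}) and (\ref{q-bound}) give $\|\ad_H^j(Q_\mu)(1+H)^{-n}\|\leq C_jR^d\tau^{-j}$. Consequently, for smooth $F_1,F_2$ the operators $F_1D_\mu(x)F_2$ and $F_1Y_\mu(x)F_2$ are moderate, and $F_1Q_\mu(x)F_2$ is slow.

\begin{lemma}\label{transfer}
Let $S$ be slow, let $X$ be moderate and let $\eta\leq E\leq2$. Then:
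\begin{enumerate}
\item[(a)] $\|(1-P_E)S^\#P_{E-\eta}\|=O(\tau^{-\infty})$.
\item[(b)] Both $\|XS\|_{E-\eta}$ and $\|SX\|_{E-\eta}$ are at most $\|X\|_E\|S\|_E+O(\tau^{-\infty})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $E'>E$ let $Z_j:=(P_{E'}-P_E)\ad_H^j(S^\#)P_{E-\eta}$. Then $HZ_j=Z_{j+1}+Z_jH$, and so
\[
E\|Z_j\|\leq\|HZ_j\|\leq\|Z_{j+1}\|+(E-\eta)\|Z_j\|.
\]
Hence $\|Z_0\|\leq\eta^{-j}\|Z_j\|\leq C_j\tau^{\kappa-j/2}$. Letting $E'\to\infty$ we obtain (a). Part (b) follows by inserting $P_E+(1-P_E)$ between the two factors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
The new time and length scales are $\tau'=R$ and $R'=R^{3/2}$. We set $L:=R'/2$, so that $R/L=2\eta^3$, and define
\begin{gather}
G_\tau:=\int ds\,\alpha(s)G(\tau se_0),\qquad M:=\frac1L\int_0^Lds\,G_\tau(se_1),\\
\Gamma:=(M+\eta)^{-1},\qquad N:=M\Gamma=1-\eta\Gamma,\qquad G':=N^JM.
\end{gather}

\emph{Step 1: Elementary properties.} The operators $G_\tau,M,N,G'$ lie between $0$ and $1$. We have $G_\tau\in\mfa(\mco_{2R})$, and $G'\in\mfa(\mco_{L+2R})\subset\mfa(\mco_{R'})$ for large $\tau$. Bernoulli's inequality gives $s(s/(s+\eta))^J\geq s-J\eta$ for $s\geq0$. Hence $\omega(G')\geq\omega(M)-J\eta=\omega(G)-J\eta$.

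An operator $A\in\mfa(\mco_R)$ commutes with $G_\tau(se_1)$ for $s\geq3R$, so $\|[M,A]\|\leq12\eta^3\|A\|$. From the identity
\begin{equation}
[N,X]=\eta\,\Gamma[M,X]\Gamma \label{resolvent}
\end{equation}
we obtain $\|[G',A]\|\leq12(1+J\eta^{-1})\eta^3\|A\|$. This proves~(\ref{step-bounds}) for large $\tau$.

Due to the smearing in time, $\ad_H^j(G_\tau)$ and $\ad_H^j(M)$ have norms at most $C_j\tau^{-j}$. It follows that $\|\ad_H^j(\Gamma)\|\leq C_j\eta^{-1}(\eta\tau)^{-j}=C_j\eta^{-1}\tau^{-3j/4}$. So $G_\tau,M,\Gamma,N$ and their translates are smooth. It remains to verify~(\ref{cutoff-bound}) for $G'$.

\emph{Step 2: Approximate translation invariance.} Note that $\|D_\mu(x)G(y)\|_E=\|D_\mu(x-y)G\|_E$. Therefore~(\ref{cutoff-bound}) gives $\|D_\mu(x)G_\tau\|_E\leq R^{-\gamma}$ for $|x^0|\leq\tau$, $|\xb|\leq4R$. This set contains the origin and the support of $q$. By Lemma~\ref{generators}~(a) and~(\ref{q-bound}),
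\begin{equation}
\|[K_\mu,G_\tau]\|_E\leq2\|Q_\mu G_\tau\|_E\leq CR^{d-\gamma}.
\end{equation}
Hence $\|G_\tau(z)-G_\tau(y)\|_E\leq C|z-y|R^{d-\gamma}$ for all $y,z$. We write
\[
D_\mu(y)G_\tau(z)=D_\mu(y)G_\tau(y)+D_\mu(y)\big(G_\tau(z)-G_\tau(y)\big)
\]
and apply Lemma~\ref{transfer}~(b) to the second term. Averaging over $z=se_1$, $0\leq s\leq L$, we obtain
\begin{equation}
\|D_\mu(y)M\|_{E-\eta}\leq CR^{d+3/2-\gamma}\qquad\text{for }|y|\leq5R'. \label{spread}
\end{equation}

\emph{Step 3: Approximate commutativity.} Let $|y^0|\leq3R$. Then $D_\mu(y)$ is localized in $\mco_{4R}+(0,\boldsymbol y)$. On $\Dom$ we have
\begin{equation}
\ad_M^J(D_\mu(y))=L^{-J}\int_{[0,L]^J}d^Js\,[G_\tau(s_Je_1),\dots[G_\tau(s_1e_1),D_\mu(y)]\dots].
\end{equation}
The operator $G_\tau(s_ie_1)$ commutes with $D_\mu(y)$ if $|s_i-y^1|\geq6R$, and with $G_\tau(s_le_1)$ if $|s_i-s_l|\geq4R$. By induction on $i$, the integrand vanishes unless $|s_i-y^1|\leq6Ri$ for all $i$. After multiplication from the right by $(1+H)^{-n}$ the integrand is bounded by a constant, due to~(\ref{weighted}). Thus
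\begin{equation}
\|\ad_M^J(D_\mu(y))(1+H)^{-n}\|\leq C(R/L)^J\leq C\eta^{3J}.
\end{equation}
Since $\Gamma$ commutes with $M$, identity~(\ref{resolvent}) gives $\ad_N^J(X)=\eta^J\Gamma^J\ad_M^J(X)\Gamma^J$. We have $\|\eta\Gamma\|\leq1$ and, by~(\ref{weighted}), $\|(1+H)^n\Gamma^JMP_2\|\leq C\eta^{-J}$. Therefore
\begin{equation}
\|\ad_N^J(D_\mu(y))MP_2\|\leq C\eta^{2J}=CR^{-J/3}\qquad\text{for }|y^0|\leq3R. \label{commute}
\end{equation}

\emph{Step 4: The quadratic estimate.} Let $x\in\Sigma_{\tau'}$, i.e.\ $|x^0|\leq2R$ and $|\xb|\leq4R'$. By Lemma~\ref{generators}~(b), $D_\mu(x)=-i[Q_1(x),Y_\mu(x)]$. So it suffices to estimate $X_1X_2G'$, where $(X_1,X_2)$ is the pair $(Q_1(x),Y_\mu(x))$ in either order. The operators $Q_1(x)$ and $Y_\mu(x)$ are integrals of operators $D_\nu(y)$ against measures of total variation at most $CR^d$ and $6R$, respectively. For large $\tau$ these measures are supported in $\{|y^0|\leq3R,\ |y|\leq5R'\}$, where both~(\ref{spread}) and~(\ref{commute}) apply.

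We solve the binomial formula $\ad_N^J(X_2)=\sum_{p=0}^J\binom Jp(-1)^{J-p}N^pX_2N^{J-p}$ for the term with $p=0$. Using $N=M\Gamma$, we get
\begin{equation}
X_1X_2G'=(-1)^JX_1\ad_N^J(X_2)M-\sum_{p=1}^J\binom Jp(-1)^p\,(X_1M)\,(\Gamma N^{p-1})\,(X_2M)\,N^{J-p}. \label{expansion}
\end{equation}
By~(\ref{commute}) and the choice $J=30(d+2)$, the first term satisfies
\begin{equation}
\|X_1\ad_N^J(X_2)M\|_2\leq\|X_1P_2\|\,\|\ad_N^J(X_2)MP_2\|\leq CR^{d+1-J/3}=CR^{-9d-19}.
\end{equation}
To each term of the sum we apply Lemma~\ref{transfer}~(b) three times. First we separate $X_1M$ from the product of the other three factors. This is possible, since the part containing $Q_1(x)$ is slow and the part containing $Y_\mu(x)$ is moderate. Then we separate the smooth factors $\Gamma N^{p-1}$ and $N^{J-p}$ from $X_2M$. Their norms are at most $\eta^{-1}=R^{1/6}$ and $1$, respectively. By~(\ref{spread}) and the choice $\gamma=6d+12$, the seminorm $\|\cdot\|_{E-4\eta}$ of each product in the sum is at most
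\begin{equation}
\eta^{-1}\|X_1M\|_{E-\eta}\|X_2M\|_{E-\eta}+O(\tau^{-\infty})\leq CR^{1/6}R^{d+1}R^{2d+3-2\gamma}\leq CR^{-9d-19}.
\end{equation}
Altogether $\|D_\mu(x)G'\|_{E-4\eta}\leq CR^{-9d-19}$. For large $\tau$ this is at most $R^{-9d-18}=(R')^{-\gamma}$, as required.
\end{proof}

\section{Proof of Lemma~\ref{ward}}\label{App-B}

Let $I=(u_-,u_+)$ and $I'=(v_-,v_+)$. We fix $\Phi,\Psi\in\Dom_+$ and consider the distributions $j_a=(\Phi|[T_{au}(\,\cdot\,),X]\Psi)$, $a=u,v$. They satisfy $\partial_vj_u+\partial_uj_v=0$. By locality and Remark~\ref{unbounded} they are supported in the union of the cones
\[
\mathcal J_+=\{\,u\geq u_-,\ v\geq v_-\,\},\qquad\mathcal J_-=\{\,u\leq u_+,\ v\leq v_+\,\}.
\]
Hence they can be applied to any smooth function whose support meets $\mathcal J_+\cup\mathcal J_-$ in a compact set. If $h\in C_0^\infty(\RR)$ has integral one, then~(\ref{ergodic}), used for both $\Phi$ and $\Psi$, gives
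\begin{equation}
\lim_{\ell\to\infty}j_u(f\otimes h^{(\ell)})=(\Phi|[\Theta_+(f),X_+]\Psi). \label{mean}
\end{equation}

As for part (a), we may assume that $\supp f$ lies either to the left or to the right of $\overline I$. We choose $h$ supported in $(0,\infty)$ in the first case and in $(-\infty,0)$ in the second. Then $j_u(f\otimes h^{(\ell)})=0$ for large $\ell$, and (a) follows from~(\ref{mean}).

For part (b) we start from the identity
\begin{equation}
(\Phi|[K_u,X]\Psi)=\int du\,dv\,\big(j_u\,\partial_v\psi+j_v\,\partial_u\psi\big). \label{flux}
\end{equation}
If $\psi$ is a smooth function of $x^0$ alone, equal to $0$ at early times and to $1$ at late times, this is relation~(\ref{generation}). By the conservation law, the right-hand side does not change if we add to $\psi$ a smooth function whose support meets $\mathcal J_+\cup\mathcal J_-$ in a compact set. So for $\ell>\max(|v_-|,|v_+|)$ we may take $\psi=1-\theta(u)\chi(v/\ell)$. Here $\theta$ and $\chi$ are real, smooth functions which vanish for large arguments, with $\theta=1$ on $(-\infty,u_++1]$ and $\chi=1$ on $(-\infty,1]$. With $h:=-\chi'$ we get
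\begin{equation}
(\Phi|[K_u,X]\Psi)=j_u(\theta\otimes h^{(\ell)})-j_v\big(\theta'\otimes\chi(\,\cdot\,/\ell)\big). \label{two-terms}
\end{equation}
Only $\mathcal J_+$ contributes to either term. In the first term we can therefore replace $\theta$ by a compactly supported function which agrees with it on $[u_--1,\infty)$. By~(\ref{mean}) and part~(a), this term converges to $(\Phi|[\Theta_+(f),X_+]\Psi)$ as $\ell\to\infty$, whatever the choice of $\theta$.

In the second term we can replace $\chi$ by $\zeta'$, where $\zeta\in C_0^\infty(\RR)$ is real and $\zeta'=\chi$ on $[-1,\infty)$. Thus $j_v(\theta'\otimes\chi(\,\cdot\,/\ell))=(\Phi|[S_\ell,X]\Psi)$, where by~(\ref{conservation}) and~(\ref{boost})
\begin{equation}
S_\ell:=T_{uv}\big(\theta',\zeta'(\,\cdot\,/\ell)\big)=-\ell\,T_{vv}\big(\theta'',\zeta(\,\cdot\,/\ell)\big)=-W_\ell^*\,T_{vv}\big((\theta'')^{(\ell)},\zeta\big)\,W_\ell.
\end{equation}
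Since $\Psi\in\Dom_+$, we have $\|(1+H)^nW_\ell\Psi\|=\|(1+K_u/\ell)^n\Psi\|\to\|\Psi\|$. The function $(\theta'')^{(\ell)}$ has the same $L^1$-norm as $\theta''$, and the $L^1$-norms of its derivatives tend to zero. So the energy bounds give
\begin{equation}
\limsup_{\ell\to\infty}\|S_\ell\Psi\|\leq C\|\theta''\|_{L^1}\|\Psi\|,
\end{equation}
with $C$ independent of $\theta$. The same holds for $\Phi$. Taking the limit in~(\ref{two-terms}), we arrive at
\[
\big|(\Phi|[K_u-\Theta_+(f),X_+]\Psi)\big|\leq C\|\theta''\|_{L^1}\big(\|\Phi\|\,\|X\Psi\|+\|X^*\Phi\|\,\|\Psi\|\big).
\]
The norm $\|\theta''\|_{L^1}$ can be made arbitrarily small by letting $\theta$ decrease slowly. This proves (b). \qed

\end{document}
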